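\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}
\setlist{nolistsep,leftmargin=*}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{observation}{Observation}
\newtheorem{claim}{Claim}

\newcommand{\eps}{\varepsilon}
\newcommand{\opt}{\mathsf{opt}}
\newcommand{\cost}{\mathsf{cost}}
\newcommand{\load}{\mathsf{load}}
\newcommand{\Sort}{\mathsf{Sort}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Adir}{A_{\mathrm{dir}}}
\newcommand{\Arec}{A_{\mathrm{rec}}}
\newcommand{\Alate}{A_{\mathrm{late}}}

\title{Random-Order Online Sorting with Extra Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the {\sc Online Sorting} problem, $n$ real numbers arrive one at a time, and each must be written at once, and permanently, into an empty cell of an array. The cost is the sum of the absolute differences between consecutive entries of the final array. Suppose that the array has $(1+\eps)n$ cells. Against an adversarial order, no deterministic algorithm has a constant competitive ratio for any fixed $\eps$. For independent uniform numbers, the ratio $O(1+\log(1/\eps))$ is achievable. For an arbitrary input arriving in random order, the best known ratio is $O(\log n)$, and it makes no use of the extra cells.

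We determine the trade-off between space and cost in the random-order model. For every $1/n\le\eps\le1$, the optimal competitive ratio is $\Theta(1+\log(1/\eps))$, and a deterministic algorithm attains it without any prior knowledge of the values. In particular, any constant fraction of extra space gives a constant ratio. We also show that the numerical values are needed for this: the optimal ratio of comparison-based algorithms is $\Theta(\log\log n+\log(1/\eps))$. Our starting point is the non-uniform scale that Garg, Kar, and Khan learn from a random prefix of the input. We show how to store that prefix recursively, on intervals whose expected total length halves at each level.
\end{abstract}

\section{Introduction}

Keeping a growing collection of numbers in order is a basic task in algorithms and data structures. {\sc Online Sorting}, introduced by Aamand, Abrahamsen, Beretta, and Kleist~\cite{AABK}, asks how well this can be done if a stored number may never be moved. A multiset $X$ of $n$ reals is revealed one item at a time, and each item must be placed immediately in an empty cell of an array of $m\ge n$ cells. If $y_1,\dots,y_n$ are the contents of the non-empty cells at the end, from left to right, then
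\[
\cost=\sum_{i=1}^{n-1}|y_{i+1}-y_i|.
\]
An offline algorithm sorts the input and pays $\opt=\max X-\min X$. The problem has supplied both lower bounds~\cite{AABK} and algorithms~\cite{AABKKT} for the online packing of convex polygons.

When the order is adversarial and $m=n$, the optimal competitive ratio is $\Theta(\sqrt n)$, even with randomization~\cite{AABK,ABBKK}. How much extra space helps has been a main question since the problem was introduced. For $m=(1+\eps)n$, Azar, Panigrahi, and Vardi~\cite{APV} achieve the ratio $O(\log^2n/\eps)$. However, every deterministic algorithm with $O(n)$ cells has ratio $\Omega(\log n/\log\log n)$~\cite{AABK}.

Much better bounds hold when the items are independent and uniform in $[0,1]$. For $m=n$, a sequence of works~\cite{ABBKK,KPT,Hu,Her} led to the tight bound $\Theta(\log n)$, with the lower bound due to Hu~\cite{Hu} and the upper bound to Hermansen~\cite{Her}. For $m=(1+\eps)n$, Abrahamsen et al.~\cite{ABBKK} obtained $O(1+1/\eps)$ by linear probing, and Hermansen~\cite{Her} improved this to $O(1+\log(1/\eps))$. These algorithms know in advance about how many items each interval will receive.

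The random-order model (ROM) drops this assumption. An adversary chooses $X$, and its items arrive in a uniformly random order. The algorithm knows only $n$ and $m$. It is \emph{$c$-competitive} if $\E[\cost]\le c\cdot\opt$ for every $X$, where the expectation is over the order and the algorithm's random bits. By conditioning on the multiset, such a guarantee extends to independent draws from any unknown distribution. For $m=n$, Platanos and Tolias~\cite{PT} obtained the ratio $O(\log^2n)$ with high probability. Fan and Kang~\cite{FK} improved it to the optimal $O(\log n)$, using only comparisons.

This leaves the value of extra space in ROM open. To our knowledge, no ratio $o(\log n)$ was known for any $m=O(n)$. Does linear space give a constant ratio, as for uniform inputs, or must the ratio grow with $n$, as for adversarial orders?

\subsection{Our Contributions}

We show that the optimal ratio in ROM with $(1+\eps)n$ cells is $\Theta(1+\log(1/\eps))$. Thus, up to a constant factor, every input in random order is as easy as the uniform distribution.

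We build on an idea that Garg, Kar, and Khan~\cite{GKK} developed for online independent sets of intervals and hyperrectangles. They observe a constant fraction of the input and rescale the line so that the observed points are equally spaced. On this non-uniform scale, the rest of the input is almost evenly spread. For us, this means that after a constant fraction of the items has been seen, the others can be stored in linear space at cost $O(\opt)$.

The obstacle is the observed prefix. An independent set algorithm can discard it, whereas a sorting algorithm must store it. Using the same idea recursively on the prefix takes $\Theta(\log n)$ levels, and each level may cost $\Omega(\opt)$.

Our remedy is to recurse on only a part of the range. While the prefix arrives, we store its items on the ordinary, uniform scale. This works except in intervals where the input is much denser than average, and such intervals cover only a small part of the range. Random order lets us detect them early: an interval that is due to receive $k$ items is recognized after about $\sqrt k$ of them, and so few items are cheap to store wherever they fall. We recurse only on the detected intervals. Their expected total length is at most half the range, which makes the cost a geometric series. The prefix is a small fraction of the input, which makes the space a geometric series too.

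\begin{theorem}\label{thm:known}
There is an absolute constant $G$ with the following property. For every bounded interval $J$ and every power of two $N$, there is a deterministic algorithm $\Sort(J,N)$ that stores any input of at most $N$ items from $J$ in $5N$ cells. In ROM its expected cost is at most $G$ times the length of $J$. It does not need to know the number of items.
\end{theorem}

Next, we remove the assumption that the range is known. Restarting whenever the observed range doubles would waste too much space. We instead keep the old structures in use and give the new ones decreasing capacities.

\begin{theorem}\label{thm:unknown}
There is a deterministic $O(1)$-competitive algorithm for {\sc Online Sorting} in ROM with $22n$ cells.
\end{theorem}

To reach $(1+\eps)n$ cells, we apply Theorem~\ref{thm:unknown} to the first $\Theta(\eps n)$ items only. The others are handled in $O(1+\log(1/\eps))$ phases, each of which takes its scale and its unused cells from the previous one. This gives our main result.

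\begin{theorem}\label{thm:main}
Let $n\ge2$ and $m=(1+\eps)n$ be integers with $1/n\le\eps\le1$. There is a deterministic $O(1+\log(1/\eps))$-competitive algorithm for {\sc Online Sorting} in ROM with $m$ cells. Every randomized algorithm has ratio $\Omega(1+\log(1/\eps))$.
\end{theorem}

The contribution here is the upper bound. The lower bound is the version of Hu's bound~\cite{Hu} for larger arrays, and we include a short proof for completeness.

The non-uniform scale can be built from comparisons alone, but our detection of dense intervals uses the values. This is unavoidable. Call an algorithm \emph{comparison-based} if its decisions depend only on $n$, $m$, its random bits, and comparisons between the items seen so far.

\begin{theorem}\label{thm:comparison}
Let $n\ge16$ and $m=(1+\eps)n$ be integers with $1/n\le\eps\le1$. The optimal competitive ratio of randomized comparison-based algorithms in ROM with $m$ cells is $\Theta(\log\log n+\log(1/\eps))$.
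\end{theorem}

Intuitively, a comparison-based algorithm that inserts an item between two others must guess how the item divides the interval between them. It therefore divides the free cells slightly wrongly, and a potential function shows that these errors accumulate.

\subsection{Further Related Work}

Nirjhor and Wein~\cite{NW} also studied adversarial orders with extra space. The extension to general metrics, online metric TSP, is considered in~\cite{ABBKK,Ber,APV2} for adversarial orders and in~\cite{PT} for random orders. Gupta and Singla~\cite{GS} survey the random-order model.

Besides the scale of~\cite{GKK}, several of our ingredients have earlier sources. Linear probing and doubling of the range were used for online sorting in~\cite{ABBKK}, and dyadic trees of value intervals in~\cite{APV}. Carrying unused cells from one phase to the next appears in~\cite{Hu,KPT,Her}, and is combined with partitions learned from earlier arrivals in~\cite{PT,FK}; Section~\ref{sec:space} is a variant of that technique. Our choice of dense intervals is an online, sampled form of the Calder\'on--Zygmund stopping rule~\cite{CZ}. The main new ingredients are the recursion behind Theorem~\ref{thm:known} and the lower bound of Theorem~\ref{thm:comparison}.

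\textbf{Organization of the paper.} Section~\ref{sec:prelim} collects the basic tools. Sections~\ref{sec:known}, \ref{sec:range}, \ref{sec:space}, and~\ref{sec:comparison} prove Theorems~\ref{thm:known}, \ref{thm:unknown}, \ref{thm:main}, and~\ref{thm:comparison}, respectively, and Section~\ref{sec:conclusion} concludes. The $\Omega(\log(1/\eps))$ lower bound and one calculation are in the appendix.

\section{Preliminaries}\label{sec:prelim}

Logarithms are natural unless a base is given. We write $\|J\|$ for the length of an interval $J$. Items of equal value are regarded as distinct objects. The cost of a subarray is defined in the same way as the cost of the whole array.

We often give a cell a real \emph{label}. The \emph{displacement} of an item is its distance from the label of its cell. The triangle inequality gives the following.

\begin{observation}\label{obs}
Suppose that all items lie in an interval of length $L$.
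\begin{enumerate}[(a)]
\item Concatenating two subarrays adds at most $L$ to the sum of their costs. Inserting one item adds at most $2L$ to the cost.
\item The cost of a labelled subarray is at most the sum of the distances between consecutive labels plus twice the total displacement.
\end{enumerate}
\end{observation}

We use the standard bounds for sampling without replacement.

\begin{lemma}[Hoeffding~\cite{Hoe}]\label{lem:conc}\leavevmode
\begin{enumerate}[(a)]
\item Take a list of reals that lie in an interval of length $\Lambda$ and have average at most $-\mu<0$, and order it uniformly at random. The first $j$ terms have a positive sum with probability at most $\exp(-2j\mu^2/\Lambda^2)$.
\item Let $Z$ be hypergeometric with mean $\mu$. Then $\E[Z^2]\le\mu^2+\mu$ and $\Pr[Z\le\mu/2]\le e^{-\mu/8}$. Moreover, $\Pr[Z\ge2\nu]\le e^{-\nu/3}$ for every $\nu\ge\mu$.
\end{enumerate}
\end{lemma}

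\subsection{Linear Probing on a Sampled Scale}

Consider a family $S$ of labelled cells, called \emph{slots}. A request of value $x$ \emph{probes} $S$ by taking a free slot whose label is smallest among those at least $x$. If there is no such slot, it takes a free slot with the smallest label overall. Ties are broken by position.

Let $c_1<\dots<c_p$ be a list of values that includes all labels and requests. We may assume $p\ge2$, as otherwise all displacements vanish. Form the directed cycle $c_1\to\dots\to c_p\to c_1$, where the length of an edge is the distance between its endpoints. The cycle has total length $2(c_p-c_1)$. A request walks along the cycle from its own value to the first vertex with a free slot, and its displacement is at most the length of this walk.

Let $q(e)$ be the number of requests that cross the edge $e$. An \emph{arc ending at $e$} is a possibly empty sequence of distinct consecutive vertices whose last vertex is the tail of $e$. For a family $Y$ of items or slots, $Y(I)$ is the number of its members whose value or label lies in the arc $I$.

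\begin{lemma}\label{lem:probe}
If the requests $F$ probe $S$ in any order and $|F|<|S|$, then $q(e)\le\max_I\,(F(I)-S(I))$, where $I$ ranges over the arcs ending at $e$.
\end{lemma}

\begin{proof}
If $q(e)=0$, take the empty arc. Otherwise, note that some slot is never filled, and no request crosses the edge leaving its vertex. Walk backwards from $e$ to the first edge $e'$ with $q(e')=0$, and let $I$ be the arc between $e'$ and $e$. Some request leaves each vertex of $I$, so all slots in $I$ are filled. No request enters $I$. Hence $q(e)=F(I)-S(I)$.
\end{proof}

The next lemma is our form of the scale of~\cite{GKK}: each sampled item receives the same number of cells. The parameter $\delta$ equals $1$ in all applications before Section~\ref{sec:comparison}.

\begin{lemma}\label{lem:scale}
Split a fixed set of items, lying in an interval of length $L$, uniformly at random into a sample $B$ of size $b\ge1$ and a set $R$ of size $r$. Let $\kappa\ge2$ be an integer with $r\le3\kappa b/4$, and let each item of $B$ be the label of $\kappa$ slots.
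\begin{enumerate}[(a)]
\item Let $F\subseteq R$ be a random set that contains each of the $b+r$ items with probability at most $\delta$. If the items of $F$ probe the slots in any order, their expected total displacement is $O(\kappa^4\sqrt\delta\,L)$.
\item Suppose that $\kappa=2$, $F=R$, and $r\ge3b/4$. Let the labels of the $2b-r$ unused slots probe a new family of slots, in which each item of $R$ is the label of two. Their expected total displacement is $O(L)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Use the cycle on the values of the $b+r$ items. Its length is at most $2L$, so it suffices to bound the expected number of crossings of a fixed edge $e$. List the items going backwards from $e$, with equal values in a fixed order. The items in any arc ending at $e$ form a prefix of this list.

(a) Give weight $-\kappa$ to the items of $B$, weight $1$ to those of $F$, and weight $0$ to the rest. Let $W_j$ be the weight of the first $j$ items, with $W_0=0$. The sums rise by at most $1$ per step, so Lemma~\ref{lem:probe} gives
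\[
q(e)\le\max_jW_j\le|\{j:W_j>0\}|.
\]
If $W_j>0$, then one of the first $j$ items is in $F$. This has probability at most $j\delta$. The sum also stays positive if all of $R$ is given weight $1$. With these larger weights, the average is
\[
-\frac{\kappa b-r}{b+r}\le-\frac{\kappa}{4+3\kappa}\le-\frac15,
\]
and the range has length $\kappa+1\le3\kappa/2$. By Lemma~\ref{lem:conc}(a), $\Pr[W_j>0]\le e^{-j/(30\kappa^2)}$. Taking the geometric mean of the two bounds and using $\sum_{j\ge1}je^{-aj}\le a^{-2}$, we obtain
\[
\E[q(e)]\le\sqrt\delta\sum_{j\ge1}j\,e^{-j/(60\kappa^2)}\le3600\,\kappa^4\sqrt\delta .
\]

(b) Let $U$ be the family of unused slots. We have $|U|=2b-r\le5r/3<2r$. For an arc $I$ ending at $e$, at least $R(I)-q(e)$ requests are stored in $I$. Thus $U(I)\le2B(I)-R(I)+q(e)$. By Lemma~\ref{lem:probe}, the number of crossings of $e$ in the second round is at most
\[
\max_I\,(U(I)-2R(I))\le q(e)+\max_I\,(2B(I)-3R(I)).
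\]
Give weight $2$ to $B$ and weight $-3$ to $R$. The average is at most $-1/7$, because $r\ge3b/4$. The last maximum is at most twice the number of prefixes of positive weight. Its expectation is therefore at most $2\sum_{j\ge1}e^{-2j/1225}=O(1)$. Also $\E[q(e)]=O(1)$ by the proof of part (a).
\end{proof}

\section{Online Algorithm for a Known Range}\label{sec:known}

In this section, we prove Theorem~\ref{thm:known}.

\begin{proof}[Proof of Theorem~\ref{thm:known}]
We use induction on $N$. If $N\le128$ or $\|J\|=0$, we store the items from left to right, at cost at most $128\|J\|$. Otherwise, put $M:=N/128=2^H$. The first $M$ items (all items, if there are fewer) are \emph{early}, and the others are \emph{late}.

Halve $J$ repeatedly to obtain a complete binary tree of intervals, called \emph{nodes}, whose $M$ leaves partition $J$. A leaf has height $0$ and length $u:=\|J\|/M$, and a node of height $h$ has length $2^hu$. For $0\le h\le H$, define
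\[
a_h:=2^{\lfloor h/2\rfloor},\qquad t_h:=M a_h/2^h .
\]
Each $t_h$ is an integer, $t_H\le\dots\le t_0=M$, and $a_h^2\le2^h\le2a_h^2$. If the input were evenly spread, a node of height $h$ would contain about $a_h$ of the first $t_h$ items.

\textbf{Algorithm.} We divide the $5N=640M$ cells into three subarrays: $\Adir$ with $64M$ cells, $\Arec$ with $320M$ cells, and $\Alate$ with $256M$ cells. From left to right, each leaf owns $64$ consecutive cells of $\Adir$ and $320$ consecutive cells of $\Arec$. A node owns the cells of its leaves.

\begin{itemize}
\item \textbf{Early phase.} Initially, no node is marked.
\begin{itemize}
\item \emph{Marking.} Just after the $t_h$-th item has been stored, consider each node $v$ of height $h$ that has no marked ancestor. Mark $v$ if it contains at least $16a_h$ of the first $t_h$ items. When several $t_h$ coincide, treat the larger heights first. On marking $v$, start $\Sort(v,64\cdot2^h)$ in the $320\cdot2^h$ cells that $v$ owns in $\Arec$.
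\item \emph{Placement.} Suppose that an early item $x$ arrives. If $x$ lies in a marked node whose call has received fewer items than its capacity, pass $x$ to that call. Otherwise, find the lowest node that contains $x$ and owns an empty cell of $\Adir$, and store $x$ in its leftmost such cell.
\end{itemize}
\item \textbf{Late phase.} Label the cells of $\Alate$, in sorted order, with $256$ copies of each early item. Each late item probes these slots.
\end{itemize}

Every recursive call has capacity at most $64M=N/2$, and it has five cells per unit of capacity. Neither $\Adir$ nor $\Alate$ can run out of cells. Hence the algorithm is well defined. Nodes are examined from the top down, so the marked nodes are pairwise disjoint.

\textbf{Analysis.} We bound the costs of the three subarrays in turn. In (I) and (II), we condition on the set $X_0$ of early items, which we may assume to be non-empty. Its order remains uniform. Define
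\[
\load(v):=M\cdot\frac{|X_0\cap v|}{|X_0|}\ \ge\ |X_0\cap v| .
\]
The loads of disjoint nodes sum to at most $M$. For a node $v$ of height $h$ with $t_h\le|X_0|$, let $Z_v$ be the number of the first $t_h$ items that lie in $v$. It is hypergeometric, and
\begin{equation}\label{eq:mean}
\E[Z_v]=a_h\cdot\load(v)/2^h .
\end{equation}

\noindent\textbf{(I) The expected cost of $\Adir$ is $O(\|J\|)$.}

Call a node of height $h$ \emph{heavy} if its load exceeds $32\cdot2^h$. The root is not heavy. Let $\mathcal P$ consist of the maximal heavy nodes, together with the leaves that lie in no heavy node. Then $\mathcal P$ is a partition of $J$ that depends only on $X_0$. The parent of a member of $\mathcal P$ is not heavy, so
\begin{equation}\label{eq:part}
\load(v)\le64\cdot2^h\qquad\text{for every $v\in\mathcal P$ of height $h$.}
\end{equation}
Label each cell of $\Adir$ with the left endpoint of its leaf. For $v\in\mathcal P$, let $k_v$ be the number of items of $v$ that are stored in $\Adir$.

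\begin{claim}\label{cl:disp}
The total displacement in $\Adir$ is at most $u\sum_{v\in\mathcal P}k_v^2$.
\end{claim}

\begin{proof}[Proof of claim]
By~\eqref{eq:part}, each $v\in\mathcal P$ owns at least $|X_0\cap v|$ cells of $\Adir$. By induction on time, every item sent to $\Adir$ finds an empty cell owned by its own part, and is stored in such a cell.

Let $x\in v$ be stored in $\Adir$, and let $w\subseteq v$ be the node found by the placement rule. If $w$ is a leaf, then $\|w\|=u\le k_vu$. Otherwise, the child of $w$ containing $x$ was full. Its $32\|w\|/u$ cells held only items of $v$, so again $\|w\|\le k_vu$. Thus each of the $k_v$ items has displacement at most $k_vu$.
\end{proof}

\begin{claim}\label{cl:square}
If $v\in\mathcal P$ has height $h$, then $\E[k_v^2]\le3\cdot64^2\cdot2^h$.
\end{claim}

\begin{proof}[Proof of claim]
We always have $k_v\le64\cdot2^h$ by~\eqref{eq:part}. This settles the case of a leaf, so let $v$ be a maximal heavy node. If $|X_0|<t_h$, then
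\[
k_v\le|X_0\cap v|\le t_h\cdot\load(v)/M\le64a_h,
\]
and the claim follows.

Now let $|X_0|\ge t_h$. By~\eqref{eq:mean} and~\eqref{eq:part}, we have $32a_h<\E[Z_v]\le64a_h$. Suppose that $Z_v\ge16a_h$. Then, after the marking at time $t_h$, some node $v'\supseteq v$ is marked. Either $v'=v$ or $v'$ is not heavy. In both cases, $|X_0\cap v'|$ is at most the capacity of the call of $v'$. That call therefore receives all subsequent early items of $v$, and $k_v\le Z_v$.

By Lemma~\ref{lem:conc}(b), the remaining event $Z_v<16a_h$ has probability at most $e^{-4a_h}$. Consequently,
\[
\E[k_v^2]\le\E[Z_v^2]+64^2\,4^h e^{-4a_h}
\le2\cdot64^2a_h^2+64^2\,2^h\cdot2a_h^2e^{-4a_h}
\le3\cdot64^2\cdot2^h.\qedhere
\]
\end{proof}

The parts of $\mathcal P$ have $M$ leaves in total. By the two claims, the expected total displacement is at most $3\cdot64^2\|J\|$. The labels are sorted, so (I) follows from Observation~\ref{obs}(b).

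\medskip
\noindent\textbf{(II) The expected cost of $\Arec$ is at most $(2+G/2)\|J\|$.}

We first bound the length of the marked nodes. Those marked nodes whose load is at least $8$ times their number of leaves have at most $M/8$ leaves in total, because they are disjoint. Any other node $v$ of height $h$ is either never examined or has $\E[Z_v]<8a_h$. By Lemma~\ref{lem:conc}(b), it is marked with probability at most $e^{-8a_h/3}$. The nodes of each height have total length $\|J\|$, and so
\begin{equation}\label{eq:contract}
\E\Big[\sum_{v\text{ marked}}\|v\|\Big]
\le\Big(\frac18+2\sum_{i\ge0}e^{-8\cdot2^i/3}\Big)\|J\|\le\frac{\|J\|}2 .
\end{equation}

Fix a node $v$ of height $h$. The first $t_h$ arrivals determine whether $v$ is marked. If it is, let $Y$ be the set of items passed to its call. These are the first $64\cdot2^h$ early items that arrive in $v$ after time $t_h$, or all of them if there are fewer. Permuting the items of $Y$ among their positions changes neither the first $t_h$ arrivals, nor $X_0$, nor $Y$. Conditioned on these three, the call therefore receives $Y$ in uniformly random order. By induction, its conditional expected cost is at most $G\|v\|$. By~\eqref{eq:contract}, all calls together cost at most $G\|J\|/2$ in expectation.

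The calls appear in $\Arec$ in the order of their nodes. If $v$ and $v'$ are consecutive nodes with non-empty calls, joining them costs at most the length of the smallest interval containing $v\cup v'$. These intervals cover each point of $J$ at most twice. The joins thus cost at most $2\|J\|$, proving (II).

\medskip
\noindent\textbf{(III) The expected cost of $\Alate$ is $O(\|J\|)$.}

If there are late items, then the early and late items form a uniformly random split of the input, with $b=M$ and $r\le127M$. Apply Lemma~\ref{lem:scale}(a) with $\kappa=256$ and $\delta=1$, and then Observation~\ref{obs}(b).

\medskip
Joining the three subarrays costs at most $2\|J\|$. The total expected cost is therefore at most $(C+G/2)\|J\|$, where the constant $C$ depends on neither $N$ nor $G$. The choice $G:=\max\{128,2C\}$ completes the induction.
\end{proof}

\section{Removal of the Assumption on the Range}\label{sec:range}

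We now allow arbitrary real inputs. The useful fact is that each enlargement of the range at least halves, in expectation, the number of items outside it.

\begin{proof}[Proof of Theorem~\ref{thm:unknown}]
Let $x_1$ be the first item.

\textbf{Algorithm.} We maintain radii $0=\rho_1<\rho_2<\cdots$. The \emph{class} of an item $x$ is the least $i$ with $|x-x_1|\le\rho_i$. The item $x_1$ is the \emph{founder} of class $1$. Let $N_i$ be the least number in $\{1,2,4,\dots\}$ that is at least $n/i^2$. Blocks of consecutive cells are allocated from left to right when they are needed.
\begin{itemize}
\item If $|x-x_1|$ exceeds the largest current radius $\rho_i$, set $\rho_{i+1}:=2|x-x_1|$. Then $x$ is the founder of class $i+1$. Every founder is stored in a block of one cell.
\item Any other item, of class $i$ say, is passed to the current call of class $i$. If there is none, or if it has already received $N_i$ items, first start a new call $\Sort([x_1-\rho_i,x_1+\rho_i],N_i)$ in a block of $5N_i$ cells.
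\end{itemize}

\textbf{Analysis.} Let $n_i$ be the size of class $i$, with $n_i=0$ if it is never founded. A founded class uses
\[
1+5N_i\lceil(n_i-1)/N_i\rceil\le5n_i+5(N_i-1)\le5n_i+10n/i^2
\]
cells. The total is at most $(5+10\pi^2/6)n\le22n$. Class $i$ has at most $2+n_ii^2/n$ blocks.

Let $Y_i$ be the number of input items farther than $\rho_i$ from $x_1$, with $Y_i=0$ if class $i$ is never founded. Condition on the arrivals up to the founder of class $i$. None of these $Y_i$ items has arrived yet. The first of them to arrive is uniform among them and founds class $i+1$. Only items farther from $x_1$ than this founder count towards $Y_{i+1}$. Hence $\E[Y_{i+1}]\le\E[Y_i]/2$. Since $n_i\le Y_{i-1}$ for $i\ge2$, we get $\E[n_i]\le2^{2-i}n$ for every $i$.

Under the same conditioning, the remaining items of class $i$ form a fixed set in uniformly random order. Each call of that class receives a fixed segment of this order. Given also the set of items it receives, its expected cost is at most $2G\rho_i$ by Theorem~\ref{thm:known}. Joining blocks of classes $i$ and $j$ costs at most $\rho_i+\rho_j$. Thus each block of class $i$ can be charged $(2G+2)\rho_i$.

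Finally, $\rho_i\le2\,\opt$ and $\rho_{i+1}>2\rho_i$, so $\sum_i\rho_i\le4\,\opt$. Summing over the founded classes,
\begin{align*}
\E[\cost]&\le(2G+2)\,\E\Big[\sum_i\rho_i\Big(2+\frac{n_ii^2}n\Big)\Big]\\
&\le(2G+2)\Big(8+2\sum_{i\ge1}i^22^{2-i}\Big)\opt=O(\opt).\qedhere
\end{align*}
\end{proof}

\section{Extension to Arrays of Size \texorpdfstring{$(1+\eps)n$}{(1+eps)n}}\label{sec:space}

Probing leaves a constant fraction of the slots unused. To avoid this waste, we give the unused slots new labels after each phase.

\begin{lemma}\label{lem:complete}
Let $20\le t\le n/5$ and $0\le\sigma\le n$ be integers. After seeing the first $t$ items, a deterministic comparison-based algorithm can store the other $n-t$ items in $n-t+\sigma$ cells at expected cost
\[
O\Big(\log\frac nt+\log\frac{2n}{\sigma+1}\Big)\cdot\opt .
\]
\end{lemma}

\begin{proof}
Let $P_0$ be the set of the first $t$ items, and put $n_0:=t$.

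\textbf{Algorithm.} For $j=1,2,\dots$, let $f_j$ be the number of empty cells before phase $j$. Stop if no items remain. If $f_j<100$, store the remaining items arbitrarily and stop. Otherwise, run phase $j$ as follows.
\begin{itemize}
\item \textbf{Relabelling.} Take two copies of each item of $P_{j-1}$ as the new labels. The slots left unused by phase $j-1$ (none if $j=1$) choose distinct new labels by probing, as in Lemma~\ref{lem:scale}(b). Assign the remaining new labels, in sorted order, to the leftmost cells that have never had a label.
\item \textbf{Placement.} Put $n_j:=\min\{\lfloor3n_{j-1}/2\rfloor,\lfloor f_j/5\rfloor\}$. The next $n_j$ items, or all remaining items if there are fewer, form $P_j$. They probe the $2n_{j-1}$ slots.
\end{itemize}

\textbf{Analysis.} Whenever phase $j$ is run, we have $n_{j-1}\ge20$ and $f_j\ge4n_{j-1}$. For $j=1$ this follows from $20\le t\le n/5$. It is preserved because $f_j\ge100$ gives $n_j\ge20$, and $f_j-n_j\ge4n_j$. In particular, there are enough empty cells for all the labels. Moreover,
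\[
\tfrac34n_{j-1}\le\lfloor\tfrac45n_{j-1}\rfloor\le n_j\le\tfrac32n_{j-1}.
\]
The phase sizes do not depend on the input, so $(P_{j-1},P_j)$ is a uniformly random split of its union. By Lemma~\ref{lem:scale}(a), the expected displacement in phase $j$ is $O(\opt)$. By Lemma~\ref{lem:scale}(b), the labels move by an expected total of $O(\opt)$ in the relabelling that follows. Only the last phase can be cut short, and no relabelling follows it.

Let $T$ be the number of phases. Apply Observation~\ref{obs}(b) with the \emph{first} label that each cell received. These labels form at most $T$ sorted runs, so consecutive labels differ by at most $2T\cdot\opt$ in total. The distance from an item to the first label of its cell is at most its displacement when stored plus the movements of that label. The fewer than $100$ items stored arbitrarily add $O(\opt)$. Hence the expected cost is $O(T+1)\cdot\opt$.

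It remains to bound $T$. While the first term defines $n_j$, we have $n_j\ge1.4\,n_{j-1}$. This lasts for $O(\log(n/t))$ phases. Once $n_j=\lfloor f_j/5\rfloor$, the same equality holds in all later phases, and $f_{j+1}\le0.81f_j$ whenever phase $j+1$ is run. Now $f_1\le2n$, and phase $j$ is run only if $f_j\ge\sigma+1$. So there are $O(1+\log(2n/(\sigma+1)))$ further phases.
\end{proof}

\begin{lemma}\label{lem:reduce}
Let $c\ge3$ be a fixed integer. Suppose that, for every $t\le n$, some algorithm is $g$-competitive in ROM for $t$ items and $ct$ cells. Then, for $1/n\le\eps\le1$, some algorithm is $(g+O(1+\log(1/\eps)))$-competitive for $n$ items and $(1+\eps)n$ cells. The reduction is deterministic and comparison-based.
\end{lemma}

\begin{proof}
We may assume $n\ge100$, since every algorithm is $n$-competitive. Put $k:=\eps n$ and $\sigma:=\lfloor k/2\rfloor$.

If $\lfloor k/(2c)\rfloor\ge20$, let $t:=\lfloor k/(2c)\rfloor$, and store the first $t$ items in $ct\le k/2$ cells using the given algorithm. Conditioned on their set, their order is uniform, so the expected cost is at most $g\cdot\opt$. Otherwise, let $t:=20$, and store the first $t$ items in $20$ cells at cost $O(\opt)$.

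In both cases $20\le t\le n/5$, $t=\Omega(k)$, and at least $n-t+\sigma$ cells remain. Apply Lemma~\ref{lem:complete} and join the two subarrays.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The upper bound follows from Theorem~\ref{thm:unknown} and Lemma~\ref{lem:reduce} with $c=22$. For the lower bound, draw the items independently and uniformly from $[0,1]$. Given their multiset, their order is uniform and $\opt\le1$. The expected cost on this input is therefore at most the competitive ratio. Now use Proposition~\ref{prop:lower} in Appendix~\ref{app:lower} and the fact that every ratio is at least $1$.
\end{proof}

\section{Comparison-Based Algorithms}\label{sec:comparison}

In this section, we prove Theorem~\ref{thm:comparison}.

\subsection{Upper Bound}

\begin{lemma}\label{lem:compupper}
For $n\ge16$, there is an $O(\log\log n)$-competitive comparison-based algorithm in ROM with $O(n)$ cells.
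\end{lemma}

\begin{proof}
Give the items independent random tags to break ties in the search trees below. Store the first item in a cell of its own.

\textbf{Algorithm.} We work in stages, each using fresh cells. Suppose that the set $B$ of items seen so far has size $b<n$. Put
\[
K:=\max\{2,\lfloor(n/b)^{1/20}\rfloor\},\qquad D:=\lceil10\log_2K\rceil .
\]
The stage handles the set $R$ of the next $r:=\min\{(K-1)b,\,n-b\}$ items.
\begin{itemize}
\item The items of $B$ divide the order into $b+1$ ranges. For each range, from left to right, allocate $2^D-1$ cells. View them as a complete binary tree with $D$ levels, laid out in in-order. Insert each item of $R$ into the tree of its range, as in a binary search tree.
\item An item whose search path is full \emph{overflows}. It probes a second subarray, labelled in sorted order with $2K$ copies of each item of $B$.
\end{itemize}

\textbf{Analysis.} A stage uses at most $5bK^{10}\le5(2^{10}b+\sqrt{nb})$ cells. Since $b$ at least doubles between stages, the total is $O(n)$. We have $K\ge(n/b)^{1/40}$, so each stage multiplies $\log(n/b)$ by at most $39/40$. A stage with $n/b\le2$ is the last. Hence there are $O(\log\log n)$ stages.

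The trees of a stage form a sorted subarray, of cost at most $\opt$. For the second subarray, we use backwards analysis~\cite{Sei}. Condition on the set $B\cup R$ and its tags, and fix an item $z$ in it. Delete $z$ from the arrival order. Let $I_\tau$ indicate that the $\tau$-th remaining item is the predecessor or the successor of $z$ among the first $\tau$ remaining items. If $z$ overflows, then each of the $D$ items on its search path has this property. Thus $\sum_{\tau=b+1}^{b+r-1}I_\tau\ge D$.

Given the items in all positions after $\tau$, the probability that $I_\tau=1$ is at most $2/\tau$. By Markov's inequality,
\[
\Pr[z\text{ overflows}]\le2^{-D}\prod_{\tau=b+1}^{Kb}\Big(1+\frac2\tau\Big)\le2^{-D}K^2\le K^{-8}.
\]
Lemma~\ref{lem:scale}(a), with $\kappa=2K$ and $\delta=K^{-8}$, bounds the expected displacement by $O(\opt)$. By Observation~\ref{obs}, each stage adds $O(\opt)$ to the expected cost.
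\end{proof}

\subsection{Lower Bound}

The following estimate measures the uncertainty in how an item divides an interval when only ranks are known. It is proved in Appendix~\ref{app:beta}.

\begin{lemma}\label{lem:beta}
Let $i,j\ge1$ and $s_1,s_2\ge0$ be integers, and put $d:=i+j$ and $s:=s_1+s_2+1$. Let $V$ have the distribution $\mathrm{Beta}(i,j)$, and let $0<\beta\le1/2$. Then
\[
s^\beta-\E\big[s_1^\beta V^{1-\beta}+s_2^\beta(1-V)^{1-\beta}\big]\ge\frac{\beta}{17}\,d^{\beta-1}.
\]
\end{lemma}

\begin{lemma}\label{lem:complower}
On $n$ independent uniform items from $[0,1]$, every comparison-based algorithm with $m\ge n$ cells satisfies
\[
\E[\cost]\ge\frac1{1000}\log\frac{\log(8m)}{\log(8m/n)}-2 .
\]
\end{lemma}

\begin{proof}
Fix the random bits of the algorithm. Add a cell holding $0$ at the left end of the array and a cell holding $1$ at the right end. A \emph{gap} is a pair of occupied cells with only empty cells between them. Its \emph{size} $s\ge0$ is the number of these empty cells. Its \emph{span} is the interval between its two values, and its \emph{width} $w$ is the length of the span. All widths are positive almost surely.

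\textbf{Potential.} Put $Q:=8m$. For $0<\beta\le1/2$, define
\[
\phi_\beta(w,s):=\min\{w,\ w^{1-\beta}(s/Q)^\beta\}=w\cdot\min\{1,s/(Qw)\}^\beta .
\]
This function is non-decreasing in $s$ and non-increasing in $\beta$. It is concave and positively homogeneous in $(w,s)$, and hence superadditive. Moreover, $\phi_\beta(w,s)/w$ is at most $1$ and is non-increasing in $w$. Consequently, if $w_1+w_2=w+\Delta$ with $\Delta\ge0$, and $s_1+s_2\le s$, then
\begin{equation}\label{eq:split}
\phi_\beta(w_1,s_1)+\phi_\beta(w_2,s_2)\le\phi_\beta(w+\Delta,s)\le\phi_\beta(w,s)+\Delta .
\end{equation}
The potential is
\[
\Psi:=\sum_{\text{gaps}}\big(2w-\phi_\beta(w,s)\big).
\]
When the $t$-th item $x_t$ is inserted, we use $\beta=\beta_t:=1/\log(Q/t)$. We have $\beta_t\le1/2$ because $Q/t\ge8$. As $\beta_t$ increases with $t$, changing $\beta$ between insertions cannot decrease $\Psi$. Initially $\Psi\ge0$, and at the end $\Psi\le2(\cost+2)$.

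\textbf{One insertion.} The item $x_t$ splits a gap $(w,s)$ into gaps $(w_1,s_1)$ and $(w_2,s_2)$ with $s_1+s_2=s-1$. By~\eqref{eq:split}, the potential rises by at least $\Delta:=w_1+w_2-w\ge0$. We show that the expected rise is at least $\beta_t/(500t)$.

Let $\pi$ be the relative order of $x_1,\dots,x_t$. It determines the cells of these items, and also whether $x_t$ lies in the span of the chosen gap. The items cut $[0,1]$ into $t+1$ spacings. Given $\pi$, the vector of spacings is uniform on the simplex.

\noindent\textbf{Case: $x_t$ is outside the span.} Then $\Delta$ is twice the distance from $x_t$ to the span. This distance is a sum of one or more spacings determined by $\pi$. The expected rise given $\pi$ is therefore at least $2/(t+1)$.

\noindent\textbf{Case: $x_t$ is inside the span.} Then $w_1$ and $w_2$ are sums of $i\ge1$ and $j\ge1$ disjoint spacings determined by $\pi$. Put $d:=i+j$. Given $\pi$, the ratio $V:=w_1/w$ has the distribution $\mathrm{Beta}(i,j)$ and is independent of $w$. Call the insertion \emph{good} if
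\[
w\ge s/Q\qquad\text{and}\qquad w\ge d/(8t),
\]
and \emph{bad} otherwise. This depends only on $\pi$ and $w$. For a good insertion, $\phi_\beta(w,s)=w^{1-\beta}(s/Q)^\beta$, and so the rise is at least
\[
w^{1-\beta}Q^{-\beta}\big(s^\beta-s_1^\beta V^{1-\beta}-s_2^\beta(1-V)^{1-\beta}\big).
\]
By Lemma~\ref{lem:beta}, its expectation given $\pi$ and $w$ is at least
\begin{equation}\label{eq:rise}
\frac{\beta}{17}\Big(\frac wd\Big)^{1-\beta}Q^{-\beta}\ge\frac{\beta}{136\,t}\Big(\frac tQ\Big)^{\beta}=\frac{\beta}{136\,e\,t}.
\end{equation}

We now bound the unconditional probability of a bad insertion. Before $x_t$ arrives, the spans of the gaps with $w<s/Q$ have total length at most $m/Q=1/8$. So $x_t$ falls in one of them with probability at most $1/8$. Next, given $\pi$, the width $w$ is distributed as the $d$-th smallest of $t$ uniform numbers, or equals $1$ if $d=t+1$. The expected number of these numbers below $d/(8t)$ is $d/8$. Markov's inequality gives $\Pr[w<d/(8t)\mid\pi]\le1/8$.

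Thus, with probability at least $3/4$, the item is outside the span or the insertion is good. The bound for the first case exceeds~\eqref{eq:rise}, and the rise is never negative. Hence the expected rise is at least $\frac34\beta_t/(136\,e\,t)\ge\beta_t/(500t)$.

\textbf{Summation.} The function $1/(t\log(Q/t))$ is decreasing on $[1,n]$. Therefore
\[
2(\E[\cost]+2)\ge\frac1{500}\int_1^n\frac{dt}{t\log(Q/t)}=\frac1{500}\log\frac{\log Q}{\log(Q/n)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:comparison}]
The upper bound follows from Lemmas~\ref{lem:compupper} and~\ref{lem:reduce}; inputs of fewer than $16$ items can be stored arbitrarily. As in the proof of Theorem~\ref{thm:main}, the expected cost on uniform items is at most the competitive ratio. Lemma~\ref{lem:complower} with $m\le2n$ then gives the lower bound $\Omega(\log\log n)$, and Theorem~\ref{thm:main} gives $\Omega(1+\log(1/\eps))$.
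\end{proof}

Note that Lemma~\ref{lem:complower} gives $\Omega(\log\log n)$ even when $m=n(\log n)^{O(1)}$.

\section{Conclusion}\label{sec:conclusion}

We have determined, up to constant factors, how extra space affects online sorting in random order, both for general and for comparison-based algorithms. Our algorithms use polynomially many arithmetic operations and comparisons. The constants are large, as we chose them to keep the proofs short. The guarantees hold in expectation, and we do not know whether linear space allows a constant ratio with probability $1-o(1)$, which is the strong competitiveness of~\cite{GKK}. It would also be interesting to extend Theorem~\ref{thm:main} from the line to the plane or to general metrics.

\appendix

\section{Lower Bound for General Algorithms}\label{app:lower}

\begin{proposition}\label{prop:lower}
Let $m=(1+\eps)n$ with $\eps\ge1/n$. On $n$ independent uniform items from $[0,1]$, every online algorithm with $m$ cells has expected cost at least $(\log_8(1/\eps)-2)/40$.
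\end{proposition}

\begin{proof}
The number of empty cells falls from $m$ to $\eps n\ge1$. For each power $f$ of $8$ with $8\eps n\le f\le m$, consider the \emph{round} in which this number falls from $f$ to $f/8$. There are at least $\log_8(1/\eps)-2$ rounds, and they are disjoint.

Fix a round and condition on everything before it. Its \emph{candidates} are its own $7f/8$ items, together with the earlier items whose left neighbouring cell is empty when the round begins. There are fewer than $2f$ candidates. Call an item of the round \emph{isolated} if no other candidate is within distance $1/(16f)$ of it. The item is uniform and independent of the other candidates, so it is isolated with probability at least $3/4$. The expected number of isolated items is thus at least $21f/32$.

At the end of the round, at most $f/8+1\le f/4$ of its items have an empty cell, or the end of the array, immediately to their right. Each of its other items has a candidate there. So the expected number of isolated items with a candidate immediately to their right is at least $13f/32$. Each such pair of cells contributes at least $1/(16f)$ to the final cost. A pair is counted only in the round that fills its left cell. Hence each round contributes at least $13/512>1/40$ in expectation.
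\end{proof}

\section{Proof of Lemma~\ref{lem:beta}}\label{app:beta}

\begin{proof}
By symmetry, assume $i\le j$, so that $d\ge2i$. For $c>0$, the moments of $V$ are $\E[V^c]=\prod_{l=i}^{d-1}\frac{l}{l+c}$. Using $c=1$ and $c=1/2$, we get
\[
\Var(\sqrt V)=\frac id\Big(1-\prod_{l=i}^{d-1}\Big(1-\frac1{(2l+1)^2}\Big)\Big)
\ge\frac id\big(1-e^{-1/(16i)}\big)\ge\frac1{17d}.
\]
The first inequality uses $\sum_{l=i}^{2i-1}(2l+1)^{-2}\ge1/(16i)$, and the second uses $1-e^{-x}\ge x/(1+x)$.

Choose $y\in[0,1]$ with $s_1=y(s-1)$ and $s_2=(1-y)(s-1)$. For $a,b\ge0$, the weighted AM--GM inequality gives $a^{1-\beta}b^\beta\le(1-2\beta)a+2\beta\sqrt{ab}$. Apply it to $(V,y)$ and to $(1-V,1-y)$, and add:
\[
V^{1-\beta}y^\beta+(1-V)^{1-\beta}(1-y)^\beta
\le1-\beta\big(\sqrt V-\sqrt y\big)^2-\beta\big(\sqrt{1-V}-\sqrt{1-y}\big)^2 .
\]
Since $\E[(\sqrt V-\sqrt y)^2]\ge\Var(\sqrt V)$, the left side of the inequality in the lemma is at least
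\[
s^\beta-(s-1)^\beta\Big(1-\frac{\beta}{17d}\Big).
\]
If $s\ge d$, this is at least $\beta s^\beta/(17d)\ge\beta d^{\beta-1}/17$. If $s<d$, it is at least $s^\beta-(s-1)^\beta\ge\beta s^{\beta-1}\ge\beta d^{\beta-1}$.
\end{proof}

\end{document}
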